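\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\ad}{\operatorname{ad}}
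\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title{The Maroni and Casnati--Ekedahl divisors in degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 14C20, 14H60 (secondary)}
\keywords{Hurwitz spaces, effective divisors, Iitaka dimension, principal bundles, jumping lines}

\begin{abstract}
The Maroni and Casnati--Ekedahl divisors on a Hurwitz space parameterize covers of the projective line for which the Tschirnhausen bundle, respectively the bundle of relative quadrics, is unbalanced. Both are known to be rigid and extremal in degree at most five. We determine their Iitaka dimensions in degree six and genus $g\geq 7$. The Maroni divisor is again rigid. The Casnati--Ekedahl divisor is rigid in only eight genera, and its Iitaka dimension grows like $g/30$. Its Iitaka fibration assigns to a cover a binary form invariant under the icosahedral group.
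\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A cover $f\colon C\to\bbP^1$ of degree $d\geq 4$ by a curve of genus $g$ determines two vector bundles on $\bbP^1$, the \emph{Tschirnhausen bundle} and the \emph{bundle of relative quadrics}:
\[
E:=(f_*\OO_C/\OO_{\bbP^1})^\vee, \qquad F:=\ker\left(\Sym^2E\to f_*\omega_f^{\otimes 2}\right).
\]
The curve embeds in the projectivization of $E$, where it is cut out by $F$ (\cite{CE}). We call a bundle on $\bbP^1$ \emph{balanced} if it is a sum of line bundles of equal degree. When $E$ is balanced for the general cover, the covers with unbalanced $E$ form the \emph{Maroni divisor} $\Ma$. In the same way, $F$ gives rise to the \emph{Casnati--Ekedahl divisor} $\CE$.

These are the basic examples of effective divisors meeting the interior of a Hurwitz space. Their existence is studied in \cite{DP15, BP}, their classes are computed in \cite{Pat, GK, DP18}, and they are used to bound slopes of sweeping families of $d$-gonal curves in \cite{DP13, Pat}. For $d\leq 5$, Patel has shown that they are rigid and extremal in the effective cone (\cite{Pat}). In this range one has the structure theorems for covers from \cite{Mir, CE, Cas}. The question whether the two divisors remain rigid and extremal in higher degree is left open by these methods. For $d=6$, the bundles $E$ which occur have recently been classified in \cite{FV}. Here we settle the question of rigidity for $d=6$ and $g\geq 7$.

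Let $\HH_g$ be the Hurwitz space of finite maps $C\to\bbP^1$ of degree six, where $C$ is an irreducible curve of arithmetic genus $g$ with at worst nodes. It is smooth and irreducible of dimension $b:=2g+10$. The bundle $E$ has rank $5$ and degree $g+5$, while $F$ has rank $9$ and degree $3(g+5)$. Thus $\Ma$ can be a divisor only when $5$ divides $g$, and $\CE$ only when $g\equiv 1\pmod 3$.

For an effective divisor $Z$ on $\HH_g$, the ring $\OO(\HH_g\setminus Z)$ is the union of the spaces $H^0(\HH_g,kZ)$. Its transcendence degree is the \emph{Iitaka dimension} of $Z$, and $Z$ is \emph{rigid} if the ring equals $\bbC$. We compute this ring for both divisors in \S\ref{divisors}.

\begin{thm}
\label{thmCE}
Let $g\geq 7$ with $g\equiv 1\pmod 3$, and let $n+1$ be the number of pairs $(i,k)$ of non-negative integers such that $6i+15k=g+5$. Then $\OO(\HH_g\setminus\CE)$ is a polynomial ring in $n$ variables. In particular, $\CE$ has Iitaka dimension $n$.
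\end{thm}

\begin{thm}
\label{thmMa}
Let $g\geq 10$ be a multiple of $5$. Then $\OO(\HH_g\setminus\Ma)=\bbC$.
\end{thm}

It follows that the pattern of low degree persists for the Maroni divisor, and breaks down for the Casnati--Ekedahl divisor, for the first time in genus $25$.

\begin{cor}
\label{coro}
For $g$ as in the respective theorem, the following hold.
\begin{enumerate}
\item The divisor $\CE$ is not big. It is rigid if and only if $g\in\{7,10,13,16,19,22,28,34\}$.
\item The divisor $\Ma$ is rigid, and each of its components spans an extremal ray of the effective cone.
\item If $g\equiv 10\pmod{15}$ and $g\geq 25$, then $\CE$ does not span an extremal ray.
\end{enumerate}
\end{cor}

The numbers $6$ and $15$ come from the icosahedron. Let $R_b$ be the space of binary forms of degree $b$ invariant under the binary icosahedral group. It is nonzero exactly when $g+5$ lies in the semigroup generated by $6$, $10$, and $15$, hence for all $g\geq 25$. Both theorems are derived from the following fibration, constructed in \S\ref{jumping}.

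\begin{thm}
\label{thmphi}
Let $g\geq 6$ be such that $R_b\neq 0$. There exist a dense open subset $\UU\subseteq\HH_g$ and a morphism $\phi\colon\UU\to\bbP(R_b)$, invariant under the automorphisms of $\bbP^1$, such that $\phi_*\OO_\UU=\OO_{\bbP(R_b)}$.
\end{thm}

We now outline the argument. Borovik discovered a subgroup $\Gamma\cong\mathfrak A_5$ of the complex group of type $E_8$ whose centralizer is $\mathfrak S_6$ (\cite{Bor}). Let $\Gamma$ act on a second projective line $P$ as the icosahedral group. Using the monodromy of a cover of degree six, we build a $\Gamma$-equivariant $E_8$-bundle on $\bbP^1\times P$. The points $a\in P$ such that this bundle is nontrivial on $\bbP^1\times\{a\}$ form an invariant divisor of degree $b$, and this defines $\phi$. The fixed points of the rotations of order three detect $\CE$, and those of order five detect $\Ma$. Modifications of the bundle along a general orbit yield complete test curves, which force regular functions to be constant on the fibers of $\phi$.

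Several ingredients have antecedents. Divisors of jumping lines are a classical tool, see \cite{Bar, Hur}. The parameterization of quintic extensions in \cite{WY, Bha} uses a representation arising from a grading of $E_8$. In \cite{CGNW}, the diagram $E_r$ is attached to Gorenstein ideals of codimension four with $r$ generators. Six general points in $\bbP^4$ have $r=9$, and this points to the affine diagram of $E_8$, although we use none of that theory. The description of $F$ by a representation of the symmetric group is due to \cite{CVZ}.

Here is the plan. In \S\ref{prelim} we gather the facts we need about $E_8$. In \S\ref{equivariant} we classify the equivariant bundles on $P$ which occur in codimension at most two, and in \S\ref{covers} we match them with the ramification types of a cover. In \S\ref{jumping} we study the divisor of jumping lines. Finally, \S\ref{divisors} contains the proofs of Theorems \ref{thmCE} and \ref{thmMa} and of Corollary \ref{coro}, followed by two checks.

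Some questions remain. We do not decide whether $\CE$ is extremal in the genera not covered by Corollary \ref{coro}(3), we do not treat $\Ma$ in genus $5$, and the construction is specific to degree six.

\vskip4pt

\noindent{\bf Notation.}
The ground field is $\bbC$. Moduli spaces are stacks, and linear equivalence is taken with rational coefficients. The target $\bbP^1$ of a cover is fixed, with coordinate $x$. Since $\phi$ is invariant, the results above hold equally on the quotient of $\HH_g$ by $\PGL_2$.

We denote by $\HH_g^\circ\subset\HH_g$ the locus where the branch divisor is reduced, or has one double point and is otherwise reduced. The branch map is quasi-finite, so the complement of $\HH_g^\circ$ has codimension at least two. On a smooth stack, regular functions and isomorphisms of vector bundles extend across closed subsets of codimension at least two. We refer to this as Hartogs' theorem.

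\section{Principal bundles for \texorpdfstring{$E_8$}{E8}}
\label{prelim}

Let $G$ be the simple group of type $E_8$, and $\fg$ its Lie algebra. Since $G=\operatorname{Aut}(\fg)$, we regard a $G$-bundle as a vector bundle with a Lie bracket whose fibers are isomorphic to $\fg$. We normalize the inner product so that roots have square $2$, and identify roots with coroots.

A cocharacter $\lambda$ defines a grading $\fg=\bigoplus_k\fg_k$, with $\sum_kk^2\dim\fg_k=60(\lambda,\lambda)$. By \cite{Gro}, every $G$-bundle on a projective line is isomorphic to
\[
\EE_\lambda:=\bigoplus_k\fg_k\otimes\OO(k)
\]
for some $\lambda$. We say that $\EE_\lambda$ is \emph{minimal} if $\lambda$ is a root.

\subsection{The theta divisor}
Let $\iota\colon\SL_2\to G$ be the homomorphism attached to a root. Its image commutes with a subgroup of type $E_7$, and $\fg=\fsl_2\oplus(\bbC^2\otimes U)\oplus\fe_7$ with $\dim U=56$. A bundle $\WW$ of rank two with trivial determinant thus induces the $G$-bundle
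\[
\fg(\WW):=\fsl(\WW)\oplus(\WW\otimes U)\oplus(\fe_7\otimes\OO).
\]
For $u\in\bbA^1$, let $\WW_u$ be the extension of $\OO(1)$ by $\OO(-1)$ whose class is $u$ times a fixed generator of $H^1(\OO(-2))$. The bundle $\fg(\WW_u)$ is trivial for $u\neq0$, and minimal for $u=0$.

\begin{lem}
\label{theta}
In the smooth stack of $G$-bundles on a projective line, the nontrivial bundles form an irreducible divisor $\Theta$. Moreover:
\begin{enumerate}
\item The family $\fg(\WW_u)$ is a miniversal deformation of the minimal bundle, and $\Theta$ has equation $u=0$ on it. The Kodaira--Spencer map identifies its first direct image with the normal sheaf of $\{u=0\}$.
\item For a $G$-bundle on a product of two projective lines, the pull-backs of $\OO(\Theta)$ via the two classifying maps have the same degree.
\end{enumerate}
\end{lem}

\begin{proof}
A bundle $\EE$ is nontrivial exactly when the determinant of the cohomology of $\EE(-1)$ vanishes, so the nontrivial bundles form a divisor. The codimension of $\EE_\lambda$ is $h^1(\EE_\lambda)=\sum_{k\geq2}(k-1)\dim\fg_k$. Only two dominant cocharacters take the value $2$ on the highest root, and they have $\dim\fg_2=1$ and $14$, respectively. The first is a root. Hence the minimal bundle is the only one of codimension one.

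The Kodaira--Spencer class of $\partial/\partial u$ spans $H^1(\fg(\WW_0))=H^1(\OO(-2))$, so it generates the first direct image. It is annihilated by $u$, because the family is equivariant for a nontrivial linear action of $\bbG_m$ on $\bbA^1$. This gives (1). The divisor of the above determinant is a positive multiple of $\Theta$, and both of its pull-backs have degree $-\chi(\EE(-1,-1))$. This gives (2).
\end{proof}

\subsection{Modifications}
Let $V$ be a vector space of dimension two, and let $P$ be the projective line of lines in $V$.

\begin{lem}
\label{modif}
Let $z$ be a local coordinate at $a\in P$, let $e\in\fg$ be a root vector, and let $m\geq1$. There is a unique modification of the trivial $G$-bundle on $\bbP^1\times P$ along $\bbP^1\times\{a\}$ which near $\bbA^1\times\{a\}$ equals
\[
\exp\left(xz^{-m}\ad e\right)(\fg\otimes\OO).
\]
It is a $G$-bundle, isomorphic to $\fg(\WW_{z^m})$ near $\bbP^1\times\{a\}$.
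\end{lem}

\begin{proof}
Uniqueness among vector bundles follows from Hartogs' theorem. Choose $\iota$ so that $e$ acts on $\bbC^2$ by $ev_2=v_1$ and $ev_1=0$. Let $\WW$ be the bundle with bases
\[
(v_2+xz^{-m}v_1,\ v_1)\quad\mbox{for }x\neq\infty,\qquad (x^{-1}v_2+z^{-m}v_1,\ z^mv_2)\quad\mbox{for }x\neq0.
\]
The transition matrix is triangular, with diagonal entries $x^{-1},-x$ and remaining entry $z^m$. Thus $\WW\cong\WW_{z^m}$, and $\fg(\WW)$ is the required modification.
\end{proof}

For $m=1$, a change of local coordinate has the same effect as a rescaling of $e$.

\subsection{The icosahedral subgroup}
\label{group}
We rely on two results about finite subgroups of $G$.
\begin{enumerate}
\item[(G1)] There is a subgroup $\Gamma\cong\mathfrak A_5$ of $G$ whose centralizer $\Sigma$ is isomorphic to $\mathfrak S_6$. The centralizer of $\mathfrak A_6\subset\Sigma$ is finite (\cite{Bor}, see also \cite{CG, LS}).
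\item[(G2)] In a subgroup $\mathfrak A_5\subset G$ with finite centralizer, the elements of order $2$, $3$, $5$ have centralizers of type $D_8$, $A_8$, $A_4\times A_4$, respectively (\cite[\S1.10]{Lus}, after work of Frey).
\end{enumerate}
By (G1), neither $\Gamma$ nor $\mathfrak A_6$ has a nonzero invariant in $\fg$. The centralizers in (G2) are semisimple, and they are connected since $G$ is simply connected. The corresponding elements have traces $-8$, $-4$, $-2$ on $\fg$.

Fix an embedding $\Gamma\subset\PGL(V)$, and let $\tG\subset\SL(V)$ be the inverse image. The group $\tG$ is perfect, and its representations are self-dual. The representation $\Sym^kV$ is irreducible for $k\leq5$, while $\Sym^6V$ has two summands, of dimensions $3$ and $4$.

The orbits of $\Gamma$ on $P$ are free, except for three orbits of sizes $12$, $20$, $30$, with stabilizers of orders $5$, $3$, $2$. Their equations $f_{12},f_{20},f_{30}$ generate the ring $\bigoplus_bR_b$ of invariants, subject to one linear relation among $f_{12}^5,f_{20}^3,f_{30}^2$ (\cite{Kle}). Since $\tG$ is perfect, $\bbP(R_b)$ is the space of all $\Gamma$-invariant effective divisors of degree $b$ on $P$. We fix points $a_3,a_5\in P$ with stabilizers generated by elements $\sigma_3,\sigma_5$ of orders $3$ and $5$.

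\section{Equivariant bundles in low codimension}
\label{equivariant}

Consider the smooth stack of $\Gamma$-equivariant $G$-bundles on $P$. Let $\BB$ be the connected component containing $\EE_{\rm triv}:=\fg\otimes\OO_P$, with the diagonal action of $\Gamma$. The Lie algebra of automorphisms and the tangent space at a point $\EE$ of $\BB$ are
\[
A(\EE):=H^0(P,\EE)^\Gamma,\qquad N(\EE):=H^1(P,\EE)^\Gamma.
\]
Both vanish for $\EE_{\rm triv}$. Hence $\dim A(\EE)=\dim N(\EE)$ on all of $\BB$, and $\EE_{\rm triv}$ is a dense open point, with automorphism group $\Sigma$. Its complement $\partial$ is the zero locus of the determinant $\vartheta$ of the invariant cohomology.

If $\sigma\in\Gamma$ fixes $a\in P$, then its action on the fiber $\EE_a$ is conjugate to its action on $\fg$, since the conjugacy class of an element of finite order is locally constant in families.

\subsection{Weights}
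\label{weights}
Suppose that the underlying bundle of $\EE$ is $\EE_\lambda$, and let $L\subset G$ be the centralizer of $\lambda$. The automorphisms of $\EE_\lambda$ covering automorphisms of $P$ form a linear algebraic group, with Levi factor the image of $\SL(V)\times L$. Every finite subgroup is conjugate into this factor. We may therefore assume that $\tG$ acts in the standard way on each $\OO(k)$, and through a homomorphism $\psi\colon\tG\to L$ on each $\fg_k$. Then
\begin{equation}
\label{AN}
A(\EE)=\bigoplus_{k\geq0}\left(\fg_k\otimes\Sym^kV\right)^{\tG},\qquad N(\EE)=\bigoplus_{k\geq2}\left(\fg_{-k}\otimes\Sym^{k-2}V\right)^{\tG}.
\end{equation}
In both sums we call $k$ the \emph{weight}. Note that $\fg_{-k}\cong\fg_k$ as representations of $\tG$. If $\EE\neq\EE_{\rm triv}$, then $\lambda\neq0$, and the grading element $h\in\fg_0$ is a nonzero vector of weight $0$ in $A(\EE)$.

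For each $\lambda$ there are finitely many $\psi$ up to conjugacy. Thus $\BB$ has locally finitely many points, and the codimension of $\EE$ is $\dim N(\EE)$. Let $\BB^\circ$ be the open substack of points of codimension at most two.

\begin{lem}
\label{RR}
For every $\Gamma$-equivariant vector bundle $\mathcal V$ on $P$, one has
\[
\sum_kk\cdot\chi\left(\fg_k\otimes\OO(k)\otimes\mathcal V\right)^\Gamma=(\lambda,\lambda)\operatorname{rk}\mathcal V.
\]
In particular, the weights of $A(\EE)$ and $N(\EE)$ add up to $(\lambda,\lambda)$.
\end{lem}

\begin{proof}
We average the holomorphic Lefschetz formula over $\Gamma$. Since $\sum k\dim\fg_k=0$, the identity contributes $\frac1{60}\sum k^2\dim\fg_k\cdot\operatorname{rk}\mathcal V$, which is the right-hand side. A fixed point $a$ of $\sigma\neq1$ contributes a multiple of $\tr(\sigma\circ\ad h\,|\,\EE_a)$. The element $h$ lies in $\EE_a^\sigma$, which is a semisimple Lie algebra by (G2). Hence $\ad h$ has trace zero on each eigenspace of $\sigma$, and the contribution vanishes.
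\end{proof}

If $k>0$ and $\dim\fg_k\geq r\geq1$, then
\begin{equation}
\label{CS}
\frac{r}{r+1}\,k^2\leq(\lambda,\lambda).
\end{equation}
Indeed, a sum of $r$ distinct roots of $\fg_k$ has square at most $r(r+1)$ and pairs with $\lambda$ to $rk$, so this is the Cauchy--Schwarz inequality.

We also need a chart at $\EE$. Cover $P$ by two invariant affine open sets, and represent a homogeneous basis of $N(\EE)$, of weights $w_1,\dots,w_c$, by homogeneous invariant \v Cech cocycles $\nu_i$. Regluing $\EE$ by $\exp\ad(\sum u_i\nu_i)$ gives a morphism
\begin{equation}
\label{chart}
\bbA^c\to\BB.
\end{equation}
The family is $\bbG_m$-equivariant, with $u_i$ of degree $w_i$. The morphism is smooth at the origin, hence everywhere. The invariant cohomology of the family is computed by a graded complex $A(\EE)\otimes\OO\to N(\EE)\otimes\OO$. By Lemma \ref{RR}, $\vartheta$ pulls back to a nonzero weighted homogeneous polynomial of degree $(\lambda,\lambda)$.

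\subsection{Codimension one}
Write $u=s^2$. The family $\WW_u$ on $P$ is the push-out of the Euler sequence along multiplication by $u$. Thus it can be realized, $\SL(V)$-equivariantly, as the $\OO_P[u]$-module
\begin{equation}
\label{model}
\WW=s^{-1}\OO_P(-1)[u]+s\,V\otimes\OO_P[u]\ \subset\ V\otimes\OO_P[s^{\pm1}].
\end{equation}

\begin{prop}
\label{codim1}
Let $\EE\in\BB$ have codimension one. There are a root homomorphism $\iota\colon\SL(V)\to G$ and a homomorphism $\psi$ from $\tG$ to the commuting $E_7$ with the following properties.
\begin{enumerate}
\item The map $\gamma\mapsto\iota(\gamma)\psi(\gamma)$ is the given map $\tG\to\Gamma\subset G$.
\item With $\WW$ as in \eqref{model}, the family $\fg(\WW)$ is a miniversal deformation of $\EE$. Its monodromy around $u=0$ is $t:=\iota(-1)\in\Sigma$.
\item The representation $U\oplus V^{\oplus2}$ of $\tG$ is induced from the nontrivial character of $\{\pm1\}$.
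\end{enumerate}
Moreover, the divisor of $\vartheta$ and the pull-back of $\Theta$ to $\BB$ both equal the reduced divisor $\partial$.
\end{prop}

\begin{proof}
Let $w\geq2$ be the weight of $N(\EE)$. By Lemma \ref{RR}, $(\lambda,\lambda)=w$, and \eqref{CS} with $r=1$ gives $w=2$. Hence $\lambda$ is a root, and $\vartheta$ is linear on the chart \eqref{chart}. As $\tG$ is perfect, $\psi$ takes values in the derived group $E_7$ of $L$. Therefore $\fg(\WW)$ is a family of $\Gamma$-equivariant bundles with special fiber $\EE$, and it is miniversal by Lemma \ref{theta}. After $s$ is adjoined and inverted, it becomes the trivial bundle with $\tG$ acting by $\iota\psi$. This bundle is isomorphic to $\EE_{\rm triv}$, so (1) holds after conjugating $\iota$ and $\psi$. The substitution $s\mapsto-s$ changes the trivialization of $\WW$ by $-1$, whence (2) and the last assertion.

Let $V'$ be an irreducible representation of $\tG$ on which $-1$ acts nontrivially. Lemma \ref{RR} for $\mathcal V=V'\otimes\OO(-1)$ reads $2[U:V']+4[V:V']=2\dim V'$, which is (3).
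\end{proof}

Points of codimension one do exist. Apply Lemma \ref{modif} equivariantly along a free orbit. The resulting bundle is not pulled back from $\bbP^1$, so the associated map $\bbP^1\to\BB$ meets $\partial$.

\begin{lem}
\label{transp}
One can choose the isomorphism $\Sigma\cong\mathfrak S_6$ so that all the elements $t$ arising in Proposition \ref{codim1} are transpositions.
\end{lem}

\begin{proof}
Consider the representation $M:=\Hom_\Gamma(\fsl(V),\fg)$ of $\Sigma$. The traces in \S\ref{group} give $\dim M=(744+120-24)/60=14$. The $(-1)$-eigenspace of $t$ on $M$ is
\[
\Hom_{\tG}(\fsl(V),V\otimes U)=\Hom_{\tG}(V\oplus\Sym^3V,U),
\]
which has dimension $4$ by Proposition \ref{codim1}(3). Thus $t$ has trace $6$ on $M$.

Since $M$ has no $\mathfrak A_6$-invariants, its irreducible summands have dimensions among $5,9,10,16$. So there are two summands, of dimensions $5$ and $9$. On involutions of cycle types $(2)$, $(2,2)$, $(2,2,2)$, the irreducible characters of degree $5$ take the values
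\[
(3,1,-1),\quad(-3,1,1),\quad(-1,1,3),\quad(1,1,-3),
\]
and those of degree $9$ take values at most $3$. Hence at most one class of involutions has trace $6$ on $M$, and it has type $(2)$ or $(2,2,2)$. These two types are exchanged by an outer automorphism.
\end{proof}

We fix such an isomorphism. The homomorphism $\iota$ is determined by $t$, because its differential is the only $\Gamma$-equivariant Lie algebra isomorphism from $\fsl(V)$ to the first factor of $\fg^t=\fsl_2\oplus\fe_7$. Conjugating by $\Sigma$, we obtain a homomorphism $\iota_t$ for every transposition $t$.

\subsection{Codimension two}

\begin{prop}
\label{codim2}
Let $\EE\in\BB$ have codimension two. In the chart \eqref{chart}, the curve $\partial$ is either a pair of distinct lines or a cuspidal cubic $\alpha u_1^3+\beta u_2^2=0$, with $\alpha\beta\neq0$.
\end{prop}

\begin{proof}
Let $0,w_0$ be the weights of $A(\EE)$, and $2\leq w_1\leq w_2$ those of $N(\EE)$. Then $(\lambda,\lambda)=w_0+w_1+w_2$. Let $\mu$ be the largest weight. From \eqref{CS} with $r=1$ we get $\mu\leq6$. We claim that $\mu\leq3$.

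Suppose that $\mu=w_0\geq4$. By \eqref{AN}, $\fg_\mu$ shares a summand with $\Sym^\mu V$. Thus \eqref{CS} applies with $r=5,6,3$ for $\mu=4,5,6$, respectively, and each time it contradicts $(\lambda,\lambda)\leq3\mu$. Suppose next that $\mu=w_2\geq4$ and $w_0<\mu$. Then $\fg_\mu$ contains $\Sym^{\mu-2}V$, and \eqref{CS} gives $\mu(\mu-1)\leq3\mu-1$, which is false. This proves the claim.

As $(\lambda,\lambda)$ is even, $(w_0;w_1,w_2)$ is one of
\[
(0;2,2),\quad(0;3,3),\quad(1;2,3),\quad(2;2,2),\quad(2;3,3),\quad(3;2,3).
\]
The case $(2;3,3)$ is impossible, since no monomial then has degree $8$.

Assume that $w_0>0$ and $w_1=2$. The reductive Lie algebra of $\psi$-invariants in $\fg$ has degree zero part $\bbC h$, and contains a nonzero element $f$ of degree $-2$. So it is a copy of $\fsl_2$ with standard Cartan element $h$. Its part of degree $-2$ is a line, which excludes $(2;2,2)$. In addition, $\ad f\colon\fg_3\to\fg_1$ is injective and equivariant. If $w_2=3$, then $\fg_3$ contains $V$, hence so does $\fg_1$, and $w_0=1$. This excludes $(3;2,3)$.

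In the three remaining cases, $\vartheta$ is a quadratic form or a combination of $u_1^3$ and $u_2^2$. It is reduced by Proposition \ref{codim1}, and the statement follows.
\end{proof}

\section{The bundle associated to a cover of degree six}
\label{covers}

Let $S$ be a smooth stack. We call a finite flat cover $C\to S$ of degree six \emph{standard} if, locally on $S$, it is the pull-back via a smooth map of a union of trivial sheets with at most one of the following covers of $\bbA^1$ or $\bbA^2$:
\begin{equation}
\label{std}
\{y^2=u\},\qquad\{y^2=u_1\}\sqcup\{y^2=u_2\},\qquad\{y^3+u_1y+u_2=0\}.
\end{equation}
The universal cover of $\HH_g^\circ\times\bbP^1$ is standard, because the ramification points of a cover deform independently and versally. At a node of the curve one has the first model, with $u=x^2-\epsilon$.

\subsection{The construction}
Let $C\to S$ be standard, and let $Y\to S$ be the associated normal $\Sigma$-cover. Consider the rational sections of $\fg\otimes\OO_{Y\times P}$ which are regular away from the ramification divisor of $Y$, and which satisfy the following condition. Along a component with inertia $t$ and local equation $s$, they lie in the lattice generated by $\fg(\WW)$, where $\WW$ is given by \eqref{model} and $\fg(\WW)$ is formed with $\iota_t$. We define $\EE(C)$ as the sheaf of $\Sigma$-invariant such sections. It is a reflexive $\Gamma$-equivariant sheaf of Lie algebras on $S\times P$.

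\begin{prop}
\label{lift}
The sheaf $\EE(C)$ is a $G$-bundle, and defines a morphism $S\to\BB$. Its formation commutes with any base change under which the cover remains standard.
\end{prop}

\begin{proof}
Where the fibers of $C$ have at least five points, $\EE(C)$ is locally a pull-back of $\EE_{\rm triv}$ or of the family in Proposition \ref{codim1}. The remaining locus has codimension two. It suffices to prove that $\EE(C)$ is locally free. The Killing form is then nondegenerate everywhere, so that all fibers are isomorphic to $\fg$, and the assertion on base change follows from Hartogs' theorem.

We may take $S=\bbA^2$, with one of the last two covers in \eqref{std}. The monodromy group $H$ is then $\langle(12),(34)\rangle$ or $\langle(12),(23)\rangle$, and $\EE(C)$ can be computed by taking $H$-invariants on one component of $Y$.

Let $M$ be as in the proof of Lemma \ref{transp}. For $\mu\in M$ and a transposition $t$, the projection of $\mu$ to the factor $\fsl_2$ of $\fg^t$ is a multiple $c_t(\mu)\,d\iota_t$. This defines a nonzero equivariant map $c$ from $M$ to the space of functions on the $15$ transpositions. That space has three irreducible summands, and each contains an $H$-invariant function equal to $1$ on the transpositions of $H$:
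\begin{itemize}
\item among the constants, take $1$;
\item among the functions $(ij)\mapsto r_i+r_j$ with $\sum r_i=0$, take $r_1=\dots=r_5=\frac12$;
\item among the functions with $\sum_jc_{(ij)}=0$ for all $i$, take the value $1$ on $(12),(34),(56)$ and $-\frac14$ elsewhere for the first group, and the value $1$ on the transpositions preserving $\{1,2,3\}$ and $-\frac23$ elsewhere for the second.
\end{itemize}
Hence there is an $H$-invariant $\mu\in M$ with $c_t(\mu)=1$ for all transpositions $t\in H$.

For $\xi\in\fsl(V)$, let $\xi_P$ be the derivation by which $\xi$ acts on $\OO_P$, and consider the $H$-invariant operator $\xi_P+\ad\mu(\xi)$. For each transposition $t\in H$, it differs from $\xi_P+\ad d\iota_t(\xi)$ by the action of an element of $\fe_7$. Since \eqref{model} is $\SL(V)$-equivariant, the operator preserves the lattice attached to $t$. Therefore it preserves $\EE(C)$, and the Fitting ideals of $\EE(C)$ are stable under all $\xi_P$. The locus where $\EE(C)$ is not locally free is thus a union of copies of $P$. For a reflexive sheaf on a smooth threefold this locus is finite, so it is empty.
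\end{proof}

Conversely, the open point of $\BB$ carries a $\Sigma$-torsor, hence an \'etale cover of degree six. Let $\CC\to\BB^\circ$ be the normalization of $\BB^\circ$ in this cover.

\begin{prop}
\label{universal}
The cover $\CC\to\BB^\circ$ is standard with branch divisor $\partial$, and $\EE(\CC)$ is the universal bundle.
\end{prop}

\begin{proof}
Away from the points of codimension two, this is Proposition \ref{codim1} together with Lemma \ref{transp}. In a chart as in Proposition \ref{codim2}, the monodromy is generated by two transpositions. They commute in the case of two lines, and satisfy the braid relation in the case of a cusp. If they were equal, the family would agree outside the origin with the pull-back of $\fg(\WW)$ via $u=\vartheta$. By Hartogs' theorem the origin would then have codimension one in $\BB$, a contradiction. So they are distinct, and we obtain the last two covers in \eqref{std}. The isomorphism of bundles extends by Hartogs' theorem.
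\end{proof}

\subsection{The bundles \texorpdfstring{$E$ and $F$}{E and F}}
\label{EF}
The definitions of $E$ and $F$ make sense for any standard cover, and give vector bundles on $S$ (\cite{CE}). By (G2), $\fg^{\sigma_5}$ is a sum of two copies of $\fsl_5$, each preserved by the connected centralizer of $\sigma_5$. For any family of bundles in $\BB$, the $\sigma_5$-invariant part of its restriction to $a_5$ splits accordingly.

\begin{prop}
\label{fixedlines}
One can label the two ideals of $\fg^{\sigma_5}$ as $\fs$ and $\fs'$ so that, for every standard cover $C\to S$:
\begin{enumerate}
\item the $\sigma_3$-invariant part of $\EE(C)|_{S\times\{a_3\}}$ is isomorphic to $\fsl(F)$;
\item the summand of $\EE(C)|_{S\times\{a_5\}}$ corresponding to $\fs$ is isomorphic to $\fsl(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_5\subset\bbC^6$ be the standard representation of $\Sigma$. The kernel $W_9$ of the coordinatewise multiplication $\Sym^2W_5\to\bbC^6$ is irreducible of dimension $9$.

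The group $\Sigma$ acts by inner automorphisms on $\fg^{\sigma_3}\cong\fsl_9$ and on the two ideals of $\fg^{\sigma_5}$. The resulting projective representations lift to $\Sigma$, since they have odd dimension and the Schur multiplier has order two. They are irreducible, since $\fg^\Sigma=0$. Up to a twist by the sign, $W_9$ is the only irreducible representation of dimension $9$, so $\fg^{\sigma_3}=\fsl(W_9)$. In dimension $5$ there are two possibilities $W$ up to a twist. The $(-1)$-eigenspace of a transposition on $\fsl(W)$ has dimension $8$ for $W=W_5$, and $12$ for the other one. By Proposition \ref{codim1}(3), $V\otimes(U\oplus V^{\oplus2})$ is twice the regular representation of $\Gamma$. Hence $(V\otimes U)^{\sigma_5}$ has dimension $24-4=20=8+12$. Exactly one of the ideals is therefore $\fsl(W_5)$, and we call it $\fs$.

By Hartogs' theorem, it remains to compare lattices along the branch divisor. Let $W^\pm$ denote the eigenspaces of the inertia element $t$ on a representation $W$. The lattice of $E$ is generated by $W_5^+\oplus s^{-1}W_5^-$. If $w$ spans $W_5^-$, then $w^2\notin W_9$. It follows that the saturated subsheaf $F\subset\Sym^2E$ is generated by $W_9^+\oplus s^{-1}W_9^-$ (compare \cite{CVZ}).

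Let $(a,\sigma,W)$ be $(a_3,\sigma_3,W_9)$ or $(a_5,\sigma_5,W_5)$. Write $V=\ell\oplus\ell'$, where $\ell$ is the line $a$ and $\ell'$ is the other fixed point of $\sigma$. At $a$, the lattice \eqref{model} is generated by $s^{-1}\ell\oplus s\ell'$. So the lattice of $\EE(C)$ is obtained from the constant one by applying $\eta_t(s)$, where $\eta_t(s):=\iota_t(\operatorname{diag}(s^{-1},s))$ commutes with $\sigma$. The weights $\pm2$ of $\eta_t$ on $\fg$ occur only on two lines in $\fsl(V)$, on which $\sigma$ acts nontrivially. Hence $\eta_t$ has weights in $\{-1,0,1\}$ on $\fsl(W)$. As $\eta_t(-1)=t$, the lattice induced on $\fsl(W)$ consists of the traceless endomorphisms of $W^+\oplus s^{\varepsilon}W^-$, with $\varepsilon=\pm1$. The sign does not depend on $t$, because the $\eta_t$ are conjugate under $\Sigma$. A bundle and its dual have isomorphic endomorphism bundles, so the statement holds for either sign.
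\end{proof}

\section{The divisor of jumping lines}
\label{jumping}

In this section we prove Theorem \ref{thmphi}. We assume that $g\geq6$ and $R_b\neq0$. Set $X:=\bbP^1\times P$, with $\Gamma$ acting on the second factor, and let $q\colon X\to P$ be the projection. We call the lines $\bbP^1\times\{a\}$ \emph{horizontal}, and the lines $\{x\}\times P$ \emph{vertical}.

If an equivariant $G$-bundle $\EE$ on $X$ is trivial on the general horizontal line, then $\Theta$ pulls back to an invariant effective divisor $D(\EE)$ on $P$. By Proposition \ref{lift}, each $[C]\in\HH_g^\circ$ has an associated bundle $\EE(C)$ on $X$. Let $\UU\subseteq\HH_g^\circ$ be the open locus where it is trivial on the general horizontal line. By Proposition \ref{codim1}, the pull-back of $\Theta$ to $\bbP^1$ is the branch divisor. So $D(\EE(C))$ has degree $b$ by Lemma \ref{theta}(2), and we obtain a $\PGL_2$-invariant morphism
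\[
\phi\colon\UU\to\bbP(R_b),\qquad[C]\mapsto D(\EE(C)).
\]
That $\UU$ is nonempty will follow from Propositions \ref{smooth} and \ref{compare}.

\subsection{Bundles with minimal jumps}
\label{minimal}
Let $\XX$ be the stack of equivariant $G$-bundles $\EE$ on $X$ subject to the following open conditions: the restrictions to vertical lines lie in $\BB$; the restrictions to horizontal lines are trivial or minimal, and the general one is trivial; $D(\EE)$ has degree $b$. We have morphisms
\[
D\colon\XX\to\bbP(R_b),\qquad\ev\colon\XX\times\bbP^1\to\BB.
\]

\begin{prop}
\label{smooth}
The stack $\XX$ and the morphisms $D$ and $\ev$ are smooth, and $D$ is surjective. The tangent space at $\EE$ to the fiber of $D$ is $H^1(P,q_*\EE)^\Gamma$.
\end{prop}

\begin{proof}
The sheaves $R^1q_*\EE$ and $R^1q_*\EE(-1,0)$ are torsion, so $H^2(\EE)=H^2(\EE(-1,0))=0$. Hence $\XX$ and $\ev$ are smooth. Write $\Delta=D(\EE)$. By Lemma \ref{theta}(1), $R^1q_*\EE=\OO_\Delta(\Delta)$, and the last map in the Leray sequence
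\[
0\to H^1(P,q_*\EE)^\Gamma\to H^1(X,\EE)^\Gamma\to H^0(\OO_\Delta(\Delta))^\Gamma\to0
\]
is the differential of $D$. It remains to prove surjectivity.

Let $\Delta\in\bbP(R_b)$. In each orbit in its support choose a point $a$, of multiplicity $m$, say. Choose a local coordinate $z$ at $a$ on which the stabilizer of $a$ acts by a character. The stabilizer is cyclic, hence lies in a maximal torus of $G$, and by the traces in \S\ref{group} each of its characters occurs on some root space. So there is a root vector $e$ such that $z^{-m}e$ is invariant. Perform the modification of Lemma \ref{modif} at $a$, and transport it by $\Gamma$ to the rest of the orbit. The resulting equivariant bundle restricts to $\EE_{\rm triv}$ on $\{0\}\times P$. It lies in $\XX$, and its image under $D$ is $\Delta$.
\end{proof}

\subsection{Comparison with the Hurwitz space}

\begin{prop}
\label{compare}
There is an open substack $\XX^\circ\subseteq\XX$, with complement of codimension at least two, on which the pull-back of $\CC$ via $\ev$ defines a morphism $\pi\colon\XX^\circ\to\UU$. The bundle associated to the cover $\pi(\EE)$ is $\EE$. In particular, $\phi\circ\pi=D$.
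\end{prop}

\begin{proof}
The complement of $\BB^\circ$ has codimension at least three, and $\ev$ is smooth. After removing a locus of codimension at least two from $\XX$, we may assume that $\ev$ takes values in $\BB^\circ$. Each $\EE$ then gives a finite flat cover $f\colon C\to\bbP^1$ of degree six. Since $\OO(\partial)=(\det E)^{\otimes2}$, Lemma \ref{theta}(2) shows that $\deg E=g+5$.

We first claim that
\begin{equation}
\label{h0}
h^0(C,f^*\OO(1))=2.
\end{equation}
Let $e_1\leq\dots\leq e_5$ be the degrees of the summands of $E$. By Proposition \ref{fixedlines}, $\fsl(E)$ is a direct summand of a trivial or minimal bundle. Such a bundle has no summand of degree greater than $2$, and at most one of degree $2$. Hence $e_5\leq e_1+2$ and $e_4\leq e_1+1$, so that $11\leq g+5\leq5e_1+5$. Thus $e_1\geq2$, which gives \eqref{h0}. In particular $C$ is connected, and has no separating node.

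Next, suppose that $\XX$ contains a divisor $Z$ with $\ev(Z\times\bbP^1)\subseteq\partial$, and let $\EE$ be a smooth point of $Z$. Near a point where the cover has triple ramification, $\ev^{-1}(\partial)$ is the product of a cusp with a smooth germ, and contains no smooth hypersurface. Hence every fiber of $C$ has one or two points of length two, and no point of length three. The generically nonreduced components of $C$ then have total degree $2$ or $4$. No other component can meet them, since this would produce a point of length at least three in a fiber. So $C$ is disconnected, a contradiction. After removing a further locus of codimension at least two, we may assume that $\EE$ is trivial on the general vertical line.

Now $H^2(\EE(-k,0))=0$ for every $k$. Therefore, for each finite subscheme $T\subset\bbP^1$, restriction to $T\times P$ is a smooth morphism to the stack of maps $T\to\BB^\circ$. In our charts, $\partial$ has equation $u$, $u_1u_2$, or $u_1^3-u_2^2$. In each case, the jets along which the equation vanishes to order at least $2$, respectively $3$, have codimension $2$, respectively $3$. Letting the support of $T$ vary, we see that the branch divisor has a triple point, or two double points, only in codimension at least two. Let $\XX^\circ$ be the complement of this last locus.

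For $\EE\in\XX^\circ$, the curve $C$ is smooth or has a single node. It is irreducible by \eqref{h0}, and has arithmetic genus $g$. Thus $[C]\in\HH_g^\circ$. The remaining assertions follow from Propositions \ref{lift} and \ref{universal}.
\end{proof}

\subsection{Test curves}

\begin{lem}
\label{test}
Let $\Omega\subseteq\bbP(R_b)$ be open. A regular function on $D^{-1}(\Omega)\subseteq\XX$ is locally constant on the fibers of $D$.
\end{lem}

\begin{proof}
Let $\EE\in D^{-1}(\Omega)$, and let $a\in P$ be a point outside $D(\EE)$ with trivial stabilizer. Near $a$, the sheaf $\mathcal A:=q_*\EE$ is a $G$-bundle and $\EE=q^*\mathcal A$. Trivialize $\mathcal A$ on the formal neighborhood of $a$, with coordinate $z$, and choose a root vector $e$. By Lemma \ref{modif}, the lattices $\exp(yz^{-1}\ad e)\mathcal A$, for $y\in\bbA^1$, extend to a family over a complete line. Modify $\EE$ by their pull-backs along the horizontal line over $a$, and equivariantly along its translates. We obtain a complete rational curve in $\XX$ through $\EE$. It lies in a fiber of $D$, because the new bundles are trivial on the modified lines and unchanged elsewhere. The function is constant on this curve.

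The tangent vector at $y=0$ is the class in $H^1(P,\mathcal A)^\Gamma$ of the principal part $\sum_{\gamma\in\Gamma}\gamma(z^{-1}e)$. By Serre duality, a linear form vanishing on all these classes is an invariant section of $\mathcal A^\vee\otimes\omega_P$ whose value at a general point annihilates all root vectors. Root vectors span $\fg$ as the maximal torus varies, so the section is zero. Hence these classes span the tangent space to the fiber, by Proposition \ref{smooth}, and the statement follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmphi}}
By Propositions \ref{smooth} and \ref{compare}, $\UU$ is dense and $\phi$ is dominant. Moreover, the simply branched covers $C$ with $\EE(C)\in\XX$ form a dense open subset of $\UU$, on which $C\mapsto\EE(C)$ is a section of $\pi$.

Let $\Omega\subseteq\bbP(R_b)$ be a nonempty open set, and let $\rho$ be a regular function on $\phi^{-1}(\Omega)$. By Hartogs' theorem, $\pi^*\rho$ extends to a function $\tilde\rho$ on $D^{-1}(\Omega)$. Using Lemma \ref{test} and the above section, we see that $\rho$ takes finitely many values on a general fiber of $\phi$. Thus $\rho$ is algebraic over the function field $K$ of $\bbP(R_b)$.

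We show that $\rho\in K$. Let $n=\dim\bbP(R_b)$. A general $\Delta\in\bbP(R_b)$ is the sum of a fixed divisor supported on the special orbits and of $n$ general free orbits. In the construction of Proposition \ref{smooth}, fix all choices at the special orbits, and let the root vectors at the free orbits vary in their adjoint orbit. This orbit is irreducible and stable under scaling. We obtain a connected family in $D^{-1}(\Delta)$, which depends neither on the representatives of the free orbits nor on the local coordinates. By Lemma \ref{test}, $\tilde\rho$ is constant on it. The value is a rational function of the $n$ representatives, invariant under $\Gamma^n$ and under permutations, hence it is an element $\bar\rho\in K$.

The difference $\rho-\phi^*\bar\rho$ is algebraic over $K$. If it were nonzero, its minimal polynomial would have nonzero constant term, and $\tilde\rho-D^*\bar\rho$ could not vanish at any point of a general fiber of $D$. It does vanish on the above family, so $\rho=\phi^*\bar\rho$. Finally, $D^*\bar\rho=\tilde\rho$ is regular on $D^{-1}(\Omega)$, and $D$ is smooth and surjective. Hence $\bar\rho$ is regular on $\Omega$. \hfill$\square$

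\section{The divisors \texorpdfstring{$\CE$ and $\Ma$}{CE and Ma}}
\label{divisors}

For $a\in P$, let $H_a\subseteq\bbP(R_b)$ be the linear subspace of forms vanishing at $a$, and let $\Theta_a\subseteq\HH_g^\circ$ be the pull-back of $\Theta$ via restriction to the horizontal line over $a$. By the definition of $\phi$,
\begin{equation}
\label{compl}
\HH_g^\circ\setminus\Theta_a=\phi^{-1}\left(\bbP(R_b)\setminus H_a\right).
\end{equation}

If $\sigma\neq1$ fixes $a$, the structure group of $\EE(C)$ on the line over $a$ reduces to the centralizer of $\sigma$. This group is connected and semisimple, so the bundle is trivial on the line if and only if its $\sigma$-invariant part is trivial. Proposition \ref{fixedlines} thus gives, as subsets of $\HH_g^\circ$,
\begin{equation}
\label{supports}
\CE=\Theta_{a_3},\qquad\Ma\subseteq\Theta_{a_5}.
\end{equation}

\subsection{Proof of Theorem \ref{thmCE}}
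Since $3$ divides $b$, the forms $f_{12}^if_{30}^k$ with $12i+30k=b$ are a basis of $R_b$. There are $n+1\geq1$ of them, and they do not vanish at $a_3$. Hence $\bbP(R_b)\setminus H_{a_3}\cong\bbA^n$. By \eqref{compl}, \eqref{supports}, and Theorem \ref{thmphi},
\[
\OO(\HH_g\setminus\CE)=\OO(\HH_g^\circ\setminus\CE)=\OO(\bbA^n).
\]
This proves the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{thmMa}}
\label{proofMa}
Here $b\geq30$ is a multiple of $10$, so $R_b$ contains a monomial in $f_{20}$ and $f_{30}$. Thus $H_{a_5}\neq\bbP(R_b)$. Let $\rho$ be a regular function on $\HH_g\setminus\Ma$. By \eqref{compl}, \eqref{supports}, and Theorem \ref{thmphi}, we have $\rho=\phi^*\bar\rho$, with $\bar\rho$ regular outside $H_{a_5}$. We show that $\bar\rho$ is regular at each $\Delta\in H_{a_5}$ as well, and is therefore constant.

Let $\XX_\fs\subseteq\XX$ be the open substack where the summand corresponding to $\fs$ is trivial on the line over $a_5$. By Proposition \ref{fixedlines}, $\XX_\fs\cap\XX^\circ=\pi^{-1}(\UU\setminus\Ma)$. By Hartogs' theorem, $D^*\bar\rho$ is regular on $\XX_\fs$. Since $D$ is smooth, it is enough to find a point of $\XX_\fs$ over $\Delta$.

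The multiplicity $m$ of $\Delta$ at $a_5$ satisfies $12m\equiv b\equiv0\pmod5$. So in the construction of Proposition \ref{smooth} we may take $e$ to be a root vector of $\fs'$. The modification at $a_5$ is then induced from a subgroup $\SL_2$ which commutes with $\sigma_5$ and with $\fs$. It leaves the summand $\fs\otimes\OO$ unchanged, hence the bundle lies in $\XX_\fs$. \hfill$\square$

\subsection{Proof of Corollary \ref{coro}}
In Theorem \ref{thmCE} we have $n\leq(g+5)/30$, so $\CE$ is not big. For $m\geq4$, the equation $2i+5k=m$ has exactly one non-negative solution if and only if $m\in\{4,5,6,7,8,9,11,13\}$. Taking $m=(g+5)/3$ gives (1).

Let $Z$ be a component of $\Ma$. By Theorem \ref{thmMa}, $Z$ has nonzero class, and it is the only effective $\bbQ$-divisor in its class. This gives (2).

In (3), we have $n\geq1$, so $H_{a_5}$ is nonempty. Repeat the construction of \S\ref{proofMa} with a root vector of $\fs$. The summand corresponding to $\fs$ then contains $\OO(2)$, so $\XX_\fs\neq\XX$. The complement of $\XX_\fs$ is the zero locus of a determinant of cohomology, hence it meets $\XX^\circ$. Thus $\Ma$ has at least one component $Z$. The divisors $\Theta_{a_3}$ and $\Theta_{a_5}$ are linearly equivalent, being fibers of a divisor on $\HH_g^\circ\times P$. By \eqref{supports}, a multiple of $\CE$ is equivalent to $Z$ plus an effective divisor. If $\CE$ were extremal, it would be equivalent to a positive multiple of $Z$. This is impossible, since their Iitaka dimensions are $n\geq1$ and $0$. \hfill$\square$

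\begin{rem}
The divisors $\Theta_a$ require no congruence condition on $g$. For $g\geq25$ and general $a$, Theorem \ref{thmphi} and \eqref{compl} show that $\Theta_a$ has Iitaka dimension $\dim R_b-1$. For every $g\geq55$, it is therefore neither rigid nor big.
\end{rem}

\subsection{Two checks}
In genus $4$ one has $R_{18}=0$, so $\EE(C)$ is nontrivial on every horizontal line. The argument for \eqref{supports} then predicts that $F$, of rank $9$ and degree $27$, is never balanced. This can be seen directly. For a general cover, $E=\OO(1)\oplus\OO(2)^{\oplus4}$ and $H^0(E(-2))=H^0(C,\omega_C)$. The quadric containing the canonical curve gives a nonzero section of $F(-4)$, hence $F\not\cong\OO(3)^{\oplus9}$.

From Proposition \ref{codim1}(3), the elements of $\Gamma$ of order $2,3,5$ fix subspaces of $V\otimes U$ of dimensions $56,36,20$. By (G2), they fix subalgebras of $\fe_7$ of dimensions $63,43,27$. These are the dimensions of the centralizers of types $A_7$, $A_5A_2$, $A_3A_2A_1$ listed in \cite[\S1.10]{Lus} for a subgroup $\mathfrak A_5$ with finite centralizer in the adjoint group of type $E_7$.

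\end{document}
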